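\documentclass[preprint,12pt,a4paper,numbers]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{topsep=4pt,itemsep=3pt}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}

\begin{document}
\begin{frontmatter}

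\title{Exact Bounds for Crossing and Sliding Limit Cycles of Planar Piecewise Linear Systems with a Straight Switching Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xu and Yu recently proved that a planar piecewise linear system with a straight switching line has at most three crossing limit cycles. We show that three bounds the number of all limit cycles, sliding ones included, even when the crossing ones are counted with multiplicity. This answers a question of Cardoso, Llibre, Novaes, and Tonon. More precisely, for every pair of linear parts we determine the exact maximum number of crossing limit cycles and the exact maximum number of limit cycles of all kinds. In particular, a system without a focus has at most two limit cycles, which is sharp for the saddle--saddle, saddle--node, and node--node types.
\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec:intro}

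Hilbert's sixteenth problem asks, in its second part, how many limit cycles a planar polynomial vector field of given degree can have. The simplest nonsmooth form of this question concerns two affine vector fields that meet along the line $\Sigma=\{x=0\}$:
\begin{equation}\label{eq:system}
  \dot{\mathbf z}=
  \begin{cases}
    \bA_1\mathbf z+\bB_1,&x<0,\\
    \bA_2\mathbf z+\bB_2,&x>0,
  \end{cases}
  \qquad \mathbf z=(x,y)^\top,
\end{equation}
with real matrices $\bA_i=(a_{ijk})_{2\times2}$ and vectors $\bB_i=(b_{i1},b_{i2})^\top$. On $\Sigma$ the $i$th field equals $(f_i,g_i)$, where
\[
  f_i(y)=a_{i12}y+b_{i1},\qquad g_i(y)=a_{i22}y+b_{i2}.
\]
Solutions are understood in the sense of Filippov~\cite{Filippov}: they are absolutely continuous, and on $\Sigma$ their velocity may be any convex combination of the two fields. They pass through $\Sigma$ at the \emph{crossing points}, where $f_1f_2>0$. They can slide along $\Sigma$ only where $f_1f_2\le0$, and if $f_1\ne f_2$ the sliding velocity is
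\begin{equation}\label{eq:sliding}
  \dot y=\frac{f_1g_2-f_2g_1}{f_1-f_2}.
\end{equation}

\begin{definition}\label{def:cycle}
A \emph{periodic orbit} of~\eqref{eq:system} is a Jordan curve traced injectively, during one period, by a periodic solution. It is a \emph{limit cycle} if it is isolated among all periodic orbits in the Hausdorff metric. It is \emph{crossing} if it meets $\Sigma$ and does so only at crossing points, and \emph{non-crossing} otherwise. The \emph{multiplicity} of a crossing limit cycle is its order as a fixed point of the return map, which is analytic. We write $N_c$ for the number of crossing limit cycles counted with multiplicity, and $N_s$ for the number of non-crossing limit cycles.
\end{definition}

Thus $N_s$ counts the cycles with an attracting or repelling sliding segment, and also the critical cycles through a tangency point.

A continuous system~\eqref{eq:system} has at most one limit cycle~\cite{FPRT}. In the discontinuous case, Han and Zhang~\cite{HanZhang} found two crossing limit cycles. Three were detected by Huan and Yang~\cite{HuanYang} and established by Llibre and Ponce~\cite{LlibrePonce}; a general mechanism for them is given in~\cite{FPTmech}. Carmona, Fern\'andez-S\'anchez, and Novaes~\cite{CFNbound} obtained the first uniform upper bound, eight. Xu and Yu~\cite{XuYu} then proved that there are at most three distinct crossing limit cycles.

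Two questions remain after~\cite{XuYu}. The first concerns sliding. Cardoso, Llibre, Novaes, and Tonon~\cite{CLNT} asked whether more than three limit cycles can occur when sliding cycles are allowed, for instance three crossing cycles and a sliding one. Li and Chen~\cite{LiChen} showed, for invertible $\bA_i$, that there are at most two sliding periodic orbits and that two of them coexist with at most one crossing periodic orbit. They also found one sliding orbit together with two crossing ones. These results leave open the configuration $3+1$.

The second question concerns the dependence on the linear parts. Llibre, Teixeira, and Torregrosa~\cite{LTT} gave lower bounds for each combination of foci, nodes, and saddles, and every known example with three crossing cycles involves a focus. The upper bound two was proved in~\cite{LNT} when one field has a center, a weak saddle, or a focus on $\Sigma$. Huan~\cite{Huan} treated two real foci and concluded that a focus--focus system with three cycles has one real and one virtual focus. For two nodes, Chen and Liu~\cite{ChenLiu} obtained the bound two, with multiplicity, by a computer-assisted argument. For saddles and diagonalizable nodes, Arakaki and Panazzolo~\cite{AP} proved that each individual crossing limit cycle has multiplicity at most two.

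We answer both questions.

\begin{theorem}\label{thm:total}
Every system~\eqref{eq:system} satisfies $N_c+N_s\le3$.
\end{theorem}

This follows from an exact formula. Call $\bA_i$ a \emph{focus} if it has nonreal eigenvalues and nonzero trace. Let $n_+$ and $n_-$ be the numbers of indices $i$ for which $\bA_i$ is a focus with positive and with negative trace, respectively. Put $\nu_i=\det\bA_i/(\tr\bA_i)^2$ when $\tr\bA_i\ne0$, and
\[
  \chi:=\begin{cases}
    1,&\text{if }\tr\bA_1\tr\bA_2<0\text{ and }\nu_1\ne\nu_2,\\
    0,&\text{otherwise.}
  \end{cases}
\]
For fixed $\bA_1,\bA_2$, let $H_c$ and $H$ be the suprema of $N_c$ and of $N_c+N_s$ over all $\bB_1,\bB_2$.

\begin{theorem}\label{thm:exact}
Let $\bA_1,\bA_2$ be any real $2\times2$ matrices.
\begin{enumerate}
  \item If $a_{112}a_{212}>0$ and the traces are not both zero, then
  \[
    H_c=1+\chi+\min\{1,n_++n_-\},\qquad H=1+\chi+\max\{n_+,n_-\}.
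  \]
  \item If $a_{112}a_{212}>0$ and both traces are zero, then $H_c=H=0$.
  \item If $a_{112}a_{212}\le0$, then $H_c=0$ and $H=\min\{1,n_+\}+\min\{1,n_-\}$.
\end{enumerate}
Each of these values is attained by that many distinct limit cycles.
\end{theorem}

The pairs $(H_c,H)$ in case (1) are as follows.
\begin{center}
\begin{tabular}{cccc}
\toprule
 &no focus&$\max\{n_+,n_-\}=1$&two foci of equal stability\\
\midrule
$\chi=0$&$(1,1)$&$(2,2)$&$(2,3)$\\
$\chi=1$&$(2,2)$&$(3,3)$&does not occur\\
\bottomrule
\end{tabular}
\end{center}
A focus is called \emph{real} if its equilibrium lies in the open half-plane where the corresponding field acts.

\begin{corollary}\label{cor:types}
\begin{enumerate}
  \item If neither matrix is a focus, then $N_s=0$ and $N_c\le2$. Equality occurs for each of the types saddle--saddle, saddle--node, and node--node.
  \item If $N_c=3$, then $N_s=0$, $\chi=1$, and there is exactly one real focus, which is the matrix with the larger $\nu_i$. If the three cycles are distinct, they are hyperbolic, and the stability of the innermost one is opposite to that of the real focus.
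\end{enumerate}
\end{corollary}

Our starting point is the method of Xu and Yu~\cite{XuYu}. The midpoint function, the comparison of two half-return maps at equal slopes, and the use of a third-derivative identity to control that comparison are all due to them. They show that a certain difference of second derivatives has at most one zero. We rewrite their identity in variables in which it can be checked by hand, and we add information from the ends of the slope interval. This tells us exactly when the zero exists (Proposition~\ref{prop:comparison}). The other main step shows that a non-crossing cycle uses up one of the crossing cycles that Rolle's theorem would allow (Lemma~\ref{lem:loss}). The theorem of~\cite{XuYu} is not used in the proofs.

Section~\ref{sec:half} collects the properties of a single half-return map. Section~\ref{sec:matching} compares two such maps and counts the critical points of the matching equation. Section~\ref{sec:proof} proves the upper bounds and constructs the extremal systems.

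\section{Poincar\'e half-return maps and preliminary estimates}\label{sec:half}

\subsection{Normalization and symmetries}\label{sec:normal}

Until Subsection~\ref{sec:opposite} we assume $a_{112}a_{212}>0$. Multiplying either field by a positive constant changes neither the Filippov orbits nor $n_\pm,\nu_i,\chi$. After such a multiplication and a change $y\mapsto\pm y+\mathrm{const}$, we have
\begin{equation}\label{eq:normal}
  f_1=-y,\quad f_2=\delta-y,\quad g_1=c_1y-a_1,\quad g_2=c_2(y-\delta)+a_2.
\end{equation}
The numbers $c_i$ depend only on the matrices, while $(a_1,a_2,\delta)$ runs over $\mathbb R^3$ as $\bB_1,\bB_2$ vary. We do not pass to the Li\'enard form of~\cite{FPTcanon}, since that change of variables alters the sliding motion. In terms of the normalized matrices, put
\[
  T_1=\tr\bA_1,\qquad T_2=-\tr\bA_2,\qquad D_i=\det\bA_i.
\]
In the left zone let $\xi(t)=x(t)$, and in the right zone let $\xi(t)=-x(-t)$. Then $\xi<0$ and
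\begin{equation}\label{eq:two-odes}
  \xi''-T_i\xi'+D_i\xi=a_i.
\end{equation}
On $\Sigma$ we have $-\xi'=y$ for $i=1$ and $-\xi'=y-\delta$ for $i=2$. A focus $\bA_i$ is real exactly when $a_i<0$.

Two symmetries preserve the form~\eqref{eq:normal} and the numbers $N_c,N_s,\chi$.
\begin{itemize}
  \item The \emph{reversal} $(t,x,y)\mapsto(-t,x,-y)$ changes the signs of $T_i,c_i,\delta$ and exchanges $n_+$ with $n_-$.
  \item The \emph{rotation} $(x,y)\mapsto(-x,\delta-y)$ keeps $\delta$, exchanges $(D_1,a_1,c_1)$ with $(D_2,a_2,c_2)$, and sends $(T_1,T_2)$ to $(-T_2,-T_1)$.
\end{itemize}
Their composition exchanges the two equations~\eqref{eq:two-odes}.

An \emph{arc} is a piece of a solution that has both ends on $\Sigma$ and otherwise lies in one open half-plane. It is \emph{tangent} if the corresponding $f_i$ vanishes at one of its ends.

\subsection{The half-return map}

Consider one of the equations~\eqref{eq:two-odes}, without its index, and the solution with $\xi(0)=0$, $\xi'(0)=-u$. Let $I$ be the set of $u>0$ for which $\xi$ has a first positive zero $\tau$ and $v:=-\xi'(\tau)<0$. The \emph{half-return map} is $P(u)=v$. Set $W(y)=Dy^2-aTy+a^2$.

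\begin{proposition}\label{prop:half}
The set $I$ is nonempty if and only if $a>0$ or $4D>T^2$. In that case $I$ is an open interval, $P$ is analytic, $W(u)$ and $W(v)$ are positive, and
\begin{gather}
  P'(u)=\frac uv\,\ee^{T\tau}=\frac{uW(v)}{vW(u)},\label{eq:Pprime}\\
  \sgn(u+v)=-\sgn T,\qquad \sgn P''(u)=-\sgn(a^2T).\label{eq:signs}
\end{gather}
Moreover:
\begin{enumerate}
  \item If $a>0$, then $\inf I=0$, and $P$ extends analytically to $0$ with $P(0)=0$ and $P'(0)=-1$. If also $4D\le T^2$, then $\tau\to\infty$ at the right end of $I$.
  \item Let $4D>T^2$ and $\omega=\sqrt{D-T^2/4}$. Then $I$ is unbounded, and $\tau\to\pi/\omega$, $v/u\to-\ee^{\pi T/(2\omega)}$ as $u\to\infty$. If $a\le0$, then $\tau\ge\pi/\omega$. If $aT=0$, then $I=(0,\infty)$ and $P$ is linear.
  \item The solution with $u=0$ enters $\xi<0$ if and only if $a<0$. It then returns to $\xi=0$ if and only if $4D>T^2$ and $T\ge0$. For $T=0$ it is periodic. For $T>0$ it returns with $v=-2\ell_0<0$, where $\ell_0$ is proportional to $|a|$; in this case $I=(0,\infty)$ and $P(0+)=-2\ell_0$.
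\end{enumerate}
\end{proposition}

\begin{proof}
The description of $I$ and formulas~\eqref{eq:Pprime}--\eqref{eq:signs} are results of~\cite{CF,CFGN}; they are also collected in~\cite[Section~2]{XuYu}. We check the statements about limits and return times.

Let $S$ solve the homogeneous equation with $S(0)=0$, $S'(0)=1$, and put $S_1(t)=\int_0^tS$. Then $\xi=-uS+aS_1$. The function $N=S^2-S_1S'$ satisfies $N'=TN+S$. Hence $N>0$ and $S_1/S$ is increasing up to the first positive zero of $S$. For $a>0$, the returns are therefore parametrized on this interval by
\[
  u=aS_1(\tau)/S(\tau),\qquad v=-aN(\tau)/S(\tau).
\]
These functions are analytic at $\tau=0$, with derivatives $\pm a/2$, and $S$ has no positive zero if $4D\le T^2$. This gives (1).

After division of $\xi$ by $u$, the limit $u\to\infty$ becomes the limit $a\to0$. Also $\xi<0$ on $(0,\pi/\omega)$ if $a\le0$. This gives (2).

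For $u=0$ we have $\xi=aS_1$. If $4D\le T^2$, then $S_1>0$ for $t>0$. Otherwise the local minima of $S_1$ are $(1-\ee^{k\pi T/\omega})/D$ with $k\ge1$. This gives (3).
\end{proof}

\subsection{The midpoint function}\label{sec:midpoint}

As in~\cite{XuYu}, use the half-length $\ell=(u-v)/2$ as the independent variable, and let $M(\ell)=(u+v)/2$. This function is analytic on an open interval $J$, and
\begin{equation}\label{eq:M}
  M'=\frac{1+P'}{1-P'}\in(-1,1),\qquad \sgn M''=-\sgn(a^2T).
\end{equation}
Replacing $T$ by $-T$ replaces $M$ by $-M$. Replacing $a$ by $\lambda a$, with $\lambda>0$, replaces $M(\ell)$ by $\lambda M(\ell/\lambda)$. If $a>0$, then $M(0)=M'(0)=0$. If $a<0<T$, then $J=(\ell_0,\infty)$, and~\eqref{eq:Pprime} gives
\begin{equation}\label{eq:M-start}
  M(\ell_0+)=-\ell_0,\qquad M'(\ell_0+)=1.
\end{equation}

For the rest of this section let $T>0$, $a\ne0$, $I\ne\varnothing$, and $\nu=D/T^2$. Define
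\[
  p=-M'(\ell),\qquad h=-\frac{M(\ell)}{\ell}\in(0,1),\qquad
  \theta=\artanh p,\qquad K=\ell\frac{\dd\theta}{\dd\ell}>0.
\]
Since $K>0$, we may regard $\ell,h,K$ as analytic functions of $\theta$ on an open interval $\Theta$. By scaling of $\xi$ and $t$, the functions $h(\theta)$, $K(\theta)$, and $T\ell(\theta)/|a|$ depend only on $\nu$ and $\sgn a$. We also put
\[
  q=-uv=\ell^2(1-h^2),\qquad \zeta=\frac{a^2}{a^2+Dq},\qquad E=\frac{T\zeta q}{a\ell}.
\]

\begin{lemma}\label{lem:identities}
We have $\zeta>0$ and
\begin{gather}
  E=p-h+2h\zeta,\qquad K=\frac{2h\zeta}{1-h^2},\qquad
  \nu=\frac{(1-h^2)\zeta(1-\zeta)}{E^2},\label{eq:algebraic}\\
  \frac{\dd h}{\dd\theta}=\frac{p-h}{K},\qquad
  \frac{\dd K}{\dd\theta}=\Phi(h,p,K):=1+\frac{p+K}{h}-pK-\frac{4(1-hp)}{1-h^2}.\label{eq:flow}
\end{gather}
If $a>0$, then $M=-T\ell^2/(3a)+O(\ell^3)$, and as $\theta\downarrow0$,
\begin{equation}\label{eq:expansion}
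  h=\frac p2+\frac{3(1+3\nu)}{40}p^3+O(p^4),\qquad
  K=p+\frac{2-9\nu}{5}p^3+O(p^4).
\end{equation}
\end{lemma}

The computation is in~\ref{app:identities}. In the notation of~\cite{XuYu}, $s=\ee^{2\theta}$ and $\kappa=s(1+s)K$, and the second equation in~\eqref{eq:flow} is equivalent to their third-derivative identity.

\begin{lemma}\label{lem:down}
Let $F$ be $C^1$ on an open interval, with $F'<0$ at every zero of $F$. Then $F$ has at most one zero, and $F<0$ to the right of it. In particular, if $F>0$ near the right end, then $F>0$ everywhere.
\end{lemma}

\begin{proof}
The function is negative just after a zero. At the next zero, if there were one, we would have $F'\ge0$.
\end{proof}

Put $\theta^*=\pi/(2\sqrt{4\nu-1})$ if $\nu>1/4$, and $\theta^*=\infty$ otherwise.

\begin{lemma}\label{lem:ranges}
\begin{enumerate}
  \item If $a>0$, then $\Theta=(0,\theta^*)$ and $h<p$.
  \item If $a<0$, then $\nu>1/4$, $\Theta=(-\infty,\theta^*)$, $0<\zeta<1$, $E<0$, $h>|p|$, and $p+K>0$.
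  \item If $\nu>1/4$, then $h\to\tanh\theta^*$ and $K\to0$ as $\theta\uparrow\theta^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\ee^{2\theta}=-P'(u)$ and $\ee^{2\artanh h}=-v/u$. Thus~\eqref{eq:Pprime} reads
\begin{equation}\label{eq:time}
  \theta+\artanh h=T\tau/2.
\end{equation}
Let $\nu>1/4$. By Proposition~\ref{prop:half}(2), both terms on the left tend to $\pi T/(4\omega)=\theta^*$ as $u\to\infty$. Also $\zeta\to0$, so $K\to0$. This proves (3).

If $a>0$, then $\theta\to0$ as $\ell\to0$, and strict concavity of $M$ with $M(0)=0$ gives $h<p$. By~\eqref{eq:time}, $\theta>T\tau/4$, which tends to infinity if $\nu\le1/4$. This proves (1).

If $a<0$, then $\nu>1/4$, and $\theta\to-\infty$ as $\ell\downarrow\ell_0$ by~\eqref{eq:M-start}. The definitions give $0<\zeta<1$ and $E<0$, so $p<h$ by~\eqref{eq:algebraic}. Equation~\eqref{eq:time} gives $p>-h$. Finally, $p+K>0$ for $\theta\ge0$. At a zero of $p+K$ we would have $p<0$ and
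\[
  \frac{\dd(p+K)}{\dd\theta}=1-p^2+\Phi(h,p,-p)=2-\frac{4(1-hp)}{1-h^2}<0.
\]
Lemma~\ref{lem:down} gives $p+K>0$ on all of $\Theta$.
\end{proof}

\begin{lemma}\label{lem:Phi}
If $|p|<1$, $K>0$, and $p+K>0$, then $\partial_h\Phi(h,p,K)<0$ for all $0<h<1$.
\end{lemma}

\begin{proof}
We have
\[
  -\partial_h\Phi=\frac{p+K}{h^2}+\frac{4\bigl(2h-p(1+h^2)\bigr)}{(1-h^2)^2}
  =\frac K{h^2}+\frac{8(1-p)h^3+p(1-h)^3(1+3h)}{h^2(1-h^2)^2}.
\]
The first expression is positive for $p\le0$, and the second for $0\le p<1$.
\end{proof}

\section{The matching equation and a counting criterion}\label{sec:matching}

\subsection{The matching equation}

We now restore the indices. A transversal left arc runs down from $y=M_1(\ell)+\ell$ to $y=M_1(\ell)-\ell$. A transversal right arc runs up from $y=\delta+M_2(\ell)-\ell$ to $y=\delta+M_2(\ell)+\ell$. The return map $\Pi(u)=\delta+P_2^{-1}(P_1(u)-\delta)$ is increasing, so a crossing periodic orbit consists of one arc of each kind. Such orbits therefore correspond to the solutions of
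\begin{equation}\label{eq:matching}
  \BB(\ell):=M_1(\ell)-M_2(\ell)=\delta,\qquad \ell\in J_1\cap J_2.
\end{equation}
The order of a zero of $\Pi(u)-u$ equals that of the corresponding zero of $\BB-\delta$. Indeed, both are the intersection multiplicity of the graph of $P_1$ with the graph of $P_2$ translated by $(\delta,\delta)$. At a fixed point $\Pi'=P_1'/P_2'$, so by~\eqref{eq:M} a cycle with $\BB'>0$ is stable.

Let $Z$ be the number of zeros of $\BB'$ counted with multiplicity. If $\BB$ is constant or has empty domain, then $N_c=0$, and we set $Z=0$. By Rolle's theorem,
\begin{equation}\label{eq:Rolle}
  N_c\le Z+1.
\end{equation}

\subsection{Comparison at equal slopes}

In this subsection $T_1,T_2>0$, $a_1a_2\ne0$, and both half-return maps have nonempty domains. Primes on $h_i$ and $K_i$ denote derivatives with respect to $\theta$.

\begin{proposition}\label{prop:comparison}
On $\Theta_1\cap\Theta_2$ the following hold.
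\begin{enumerate}
  \item If $a_1a_2>0$ and $\nu_1>\nu_2$, then $K_1<K_2$.
  \item If $a_1<0<a_2$ and $\nu_1\le\nu_2$, then $K_1>K_2$.
  \item If $a_1<0<a_2$ and $\nu_1>\nu_2$, then $K_1-K_2$ has exactly one zero, and its derivative there is negative.
\end{enumerate}
\end{proposition}

\begin{proof}
By~\eqref{eq:flow} and Lemmas~\ref{lem:ranges} and~\ref{lem:Phi},
\begin{align}
  h_1=h_2=h\quad&\Longrightarrow\quad(h_1-h_2)'=(p-h)\Bigl(\frac1{K_1}-\frac1{K_2}\Bigr),\label{eq:contact-h}\\
  K_1=K_2\quad&\Longrightarrow\quad\sgn(K_1-K_2)'=\sgn(h_2-h_1).\label{eq:contact-K}
\end{align}

\emph{The case $a_1,a_2>0$, $\nu_1>\nu_2$.}
By~\eqref{eq:expansion}, both $h_1-h_2$ and $K_2-K_1$ are positive for small $\theta>0$. Suppose one of them vanishes somewhere, and take the first such point. They cannot both vanish there, since~\eqref{eq:algebraic} would give $\nu_1=\nu_2$. If only the first vanishes, its derivative is positive by~\eqref{eq:contact-h}, because $p>h$. If only the second vanishes, its derivative is positive by~\eqref{eq:contact-K}. Neither is possible at the first zero of a positive function.

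\emph{The case $a_1,a_2<0$, $\nu_1>\nu_2$.}
Here $\theta_1^*<\theta_2^*$. By Lemma~\ref{lem:ranges}(2) and (3), both $h_2-h_1$ and $K_2-K_1$ are positive near the right end $\theta_1^*$. Suppose that $h_1=h_2=h$ at some point. Holding $h,p$ fixed, regard $E$ and $\nu$ in~\eqref{eq:algebraic} as functions of $\zeta$ between $\zeta_1$ and $\zeta_2$. On this interval $0<\zeta<1$, and $E<0$ because $E$ is affine. Since $h>|p|$,
\[
  \frac{\partial\nu}{\partial\zeta}=\frac{(1-h^2)\bigl((1-2\zeta)p-h\bigr)}{E^3}>0.
\]
Hence $\zeta_1>\zeta_2$ and $K_1>K_2$. As $p<h$, equation~\eqref{eq:contact-h} gives $(h_2-h_1)'<0$. By Lemma~\ref{lem:down}, $h_2>h_1$ everywhere. Now~\eqref{eq:contact-K} gives $(K_2-K_1)'<0$ at each zero of $K_2-K_1$, and the same lemma gives $K_2>K_1$ everywhere.

\emph{The case $a_1<0<a_2$.}
The common interval is $(0,\min\{\theta_1^*,\theta_2^*\})$, and on it $h_2<p<h_1$. By~\eqref{eq:contact-K}, Lemma~\ref{lem:down} applies to $K_1-K_2$. This function is positive near $0$, where $K_2\to0$.

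If $\nu_1>\nu_2$, then $\theta_1^*<\theta_2^*$, and Lemma~\ref{lem:ranges}(3) shows that $K_1-K_2<0$ near the right end. This proves (3). If $\nu_1<\nu_2$, the same argument gives $K_1-K_2>0$ near the right end, hence everywhere.

Finally, let $\nu_1=\nu_2$. A zero would force $K_1<K_2$ at some $\theta_0$. By the implicit function theorem, $K_2(\theta_0)$ depends continuously on $\nu_2$. The inequality would then persist for slightly larger $\nu_2$, which has just been excluded.
\end{proof}

Put $\LL(\theta)=\log\ell_1(\theta)-\log\ell_2(\theta)$ on $\Theta_1\cap\Theta_2$, so that
\begin{equation}\label{eq:L}
  \LL'=\frac1{K_1}-\frac1{K_2}.
\end{equation}
Since $\BB'(\ell)=p_2(\ell)-p_1(\ell)$, the zeros of $\BB'$ are the points $\ell_1(\theta)$ with $\LL(\theta)=0$. Near such a value of $\theta$,
\begin{equation}\label{eq:transfer}
  \BB'(\ell_1(\theta))=p_2(\ell_1(\theta))-p_2(\ell_2(\theta))=G(\theta)\LL(\theta),
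\end{equation}
where $G$ is analytic and positive because $\dd p_2/\dd\ell>0$. The correspondence thus preserves multiplicities and signs. Multiplying $a_2$ by $\lambda>0$ subtracts $\log\lambda$ from $\LL$.

\subsection{The number of critical points}

\begin{theorem}\label{thm:critical}
For every system~\eqref{eq:normal},
\begin{equation}\label{eq:Z}
  Z\le\chi+\min\{1,n_++n_-\}.
\end{equation}
If $T_1T_2>0$ and $a_1a_2>0$, then $Z\le\chi$. If $Z=2$, then $T_1T_2>0$, $a_1a_2<0$, and the index with $a_i<0$ has the strictly larger $\nu_i$.
\end{theorem}

\begin{proof}
We may assume that $\BB$ has nonempty domain and is not constant. If $T_1T_2\le0$ or $a_1a_2=0$, then by~\eqref{eq:M} the function $\BB''$ vanishes either nowhere or identically. Hence $Z\le1$.

Otherwise the reversal lets us assume $T_1,T_2>0$, and we may exchange the indices. If $a_1a_2>0$ and $\nu_1=\nu_2$, then $\LL$ is constant and $Z=0$. In cases (1) and (2) of Proposition~\ref{prop:comparison}, $\LL'$ has no zero and $Z\le1$. In case (3), $\LL'$ has one simple zero and $Z\le2$. This proves the last two assertions, and also~\eqref{eq:Z} when there is a focus.

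Suppose there is no focus. Then $a_i>0$ whenever $T_i\ne0$, so $\sgn M_i'=-\sgn T_i$ for both indices. If $T_1T_2\le0$, this gives $Z=0$. If $T_1T_2>0$, we have already shown that $Z\le\chi$.
\end{proof}

\section{Proof by parameter classes}\label{sec:proof}

\subsection{Crossing limit cycles}

\begin{proposition}\label{prop:crossing}
If $T_1=T_2=0$, then $H_c=0$. Otherwise
\[
  H_c=1+\chi+\min\{1,n_++n_-\},
\]
and this value is attained by hyperbolic cycles.
\end{proposition}

\begin{proof}
In the first case $\BB\equiv0$. In the second, the upper bound follows from~\eqref{eq:Rolle} and~\eqref{eq:Z}. It remains to choose $a_1,a_2,\delta$.

\emph{One cycle.} For $a_1,a_2>0$ we have $\BB=(T_2/a_2-T_1/a_1)\ell^2/3+O(\ell^3)$. Choose the $a_i$ so that this coefficient is nonzero, and take $\delta=\BB(\ell)$ at a point where $\BB'\ne0$.

\emph{Two cycles.} It is enough to make $\BB'$ change sign. Then $\BB$ has a strict local extremum, and a suitable nearby value of $\delta$ gives two simple solutions of~\eqref{eq:matching}.

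If $\chi=1$, assume $T_1,T_2>0$ and take $a_1,a_2>0$. Then $\LL'\ne0$ by Proposition~\ref{prop:comparison}(1), and we rescale $a_2$ so that $\LL$ has a zero. By~\eqref{eq:transfer}, $\BB'$ changes sign.

If there is a focus, the symmetries let us assume that it is $\bA_1$ and that $T_1>0$. Take $a_1<0$. Then $M_1'$ decreases from $1$ to $-\tanh\theta_1^*$, so it changes sign on a compact interval. As $a_2\to+\infty$, scaling shows that $J_2$ eventually contains this interval and that $M_2'\to0$ on it. Hence $\BB'$ changes sign for large $a_2$.

\emph{Three cycles.} Suppose that $\chi=1$ and there is a focus. Assume $T_1,T_2>0$ and $\nu_1>\nu_2$. Then $\nu_1>1/4$, and we take $a_1<0<a_2$. By Proposition~\ref{prop:comparison}(3) and~\eqref{eq:L}, $\LL$ has a nondegenerate minimum at some $\theta_0$. Choose $a_2$ so that $\LL(\theta_0)=0$, and put $\ell_*=\ell_1(\theta_0)$. By~\eqref{eq:transfer}, $\BB$ is strictly increasing near $\ell_*$, so there are $\ell_-<\ell_*<\ell_+$ with
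\[
  \BB(\ell_-)<\BB(\ell_*)<\BB(\ell_+).
\]
Increase $a_2$ slightly. These inequalities persist, but now $\LL(\theta_0)<0$ and hence $\BB'(\ell_*)<0$. For $\delta=\BB(\ell_*)$, equation~\eqref{eq:matching} has three distinct solutions. They are simple by the upper bound.
\end{proof}

Before the last perturbation, the choice $\delta=\BB(\ell_*)$ gives a limit cycle of multiplicity three. Such a cycle therefore occurs for every pair of matrices with $H_c=3$.

\subsection{The upper bound with non-crossing cycles}\label{sec:sliding}

By the reversal we may assume $\delta\le0$. The points of $\Sigma$ that are not crossing points form the segment $\Sigma_s=\{0\}\times[\delta,0]$. A periodic orbit of a linear center is never a limit cycle, even if it touches $\Sigma$, because the orbits inside it accumulate on it.

Part (1) of the next lemma is close to the analysis in~\cite{LiChen}.

\begin{lemma}\label{lem:noncrossing}
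\begin{enumerate}
  \item Let $\delta<0$. A non-crossing periodic orbit is either an orbit of a linear center or contains a tangent arc that starts at an end of $\Sigma_s$ and lies in a zone with a real unstable focus. Each zone has at most one such arc, and this arc lies on at most one periodic orbit.
  \item Let $\delta=0$. Then $N_s\le1$, and $N_s=1$ requires two real foci of opposite stability.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma$ be a non-crossing periodic orbit that is not an orbit of a center. Then $\Gamma$ meets $\Sigma_s$ and is not contained in it.

(1) At every point of $\Sigma$ we have $f_1>0$ or $f_2<0$. Solutions are therefore unique in forward time~\cite[\S10, Theorem~2]{Filippov}. Since $f_1>0$ on $[\delta,0)$ and $f_2<0$ on $(\delta,0]$, a solution can leave $\Sigma_s$ only along the left field at $(0,0)$ or along the right field at $(0,\delta)$. It must return to $\Sigma$. Proposition~\ref{prop:half}(3), applied after the rotation if necessary, now gives the assertion.

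(2) The orbit $\Gamma$ passes through the origin once per period, and solutions are unique away from the origin. Suppose $\Gamma$ crosses $\Sigma$ infinitely often in a period. Then it contains arcs of arbitrarily short duration in both zones, so $a_1,a_2>0$ by Proposition~\ref{prop:half}(2). In that case no arc starts or ends at the origin, and the crossings accumulate at the origin at both ends of $\Gamma\setminus\{0\}$. This is impossible, because the successive crossings of the positive $y$-axis form a monotone sequence.

Hence $\Gamma$ leaves the origin along a tangent arc and returns along a tangent arc. Neither arc belongs to a center, since such an arc would be all of $\Gamma$. By Proposition~\ref{prop:half}(3) and the reversal, the first arc belongs to a real unstable focus and the last to a real stable focus. The first arc is then unique, and it determines $\Gamma$.
\end{proof}

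\begin{lemma}\label{lem:loss}
Let $\delta<0$. Suppose that $\bA_1$ is a real unstable focus, with $J_1=(\ell_0,\infty)$, and that $(0,0)$ lies on a periodic orbit. Suppose also that either $\bA_2$ is not a real focus, or it is a real unstable focus and $\inf J_2\le\ell_0$. Then $N_c\le Z$. If $J_1\cap J_2\ne\varnothing$, then moreover
\begin{equation}\label{eq:start}
  \BB(\ell_0+)\ge\delta,\qquad \BB'(\ell_0+)>0.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $J_1\cap J_2\ne\varnothing$. If $\bA_2$ is not a real focus, then $\inf J_2=0$. So in both cases $\ell_0$ is the left end of $J_1\cap J_2$. Either $\ell_0\in J_2$, or $\ell_0=\inf J_2$ and $T_2<0$, in which case $M_2'(\ell_0+)=-1$. Thus $M_2'(\ell_0+)<1$, and~\eqref{eq:M-start} gives $\BB'(\ell_0+)>0$.

Suppose that $\delta>\BB(\ell_0+)=-\ell_0-M_2(\ell_0+)$. The right arc of half-length $\ell_0$, which may be tangent, runs from $y_-$ to $y_+$, where $y_\pm=\delta+M_2(\ell_0+)\pm\ell_0$. Hence
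\[
  -2\ell_0<y_-\le\delta<0<y_+.
\]
The left tangent arc runs from $0$ to $-2\ell_0$. Arcs in the same zone are nested. So a right arc that starts at or below $-2\ell_0$ ends above $0$, and a left arc that starts above $0$ ends below $-2\ell_0$. The solution through $(0,0)$ therefore never returns to $\Sigma_s$, contrary to the hypothesis. This proves~\eqref{eq:start}.

By~\eqref{eq:start}, $\BB'$ has a zero strictly between $\ell_0$ and the first solution of $\BB=\delta$, if there is a solution. Rolle's theorem supplies $N_c-1$ further zeros.
\end{proof}

\begin{proposition}\label{prop:upper}
We have $N_c+N_s\le1+\chi+\max\{n_+,n_-\}$. If there is no focus, then $N_s=0$.
\end{proposition}

\begin{proof}
The last statement follows from Lemma~\ref{lem:noncrossing}. If $N_s=0$, the bound follows from~\eqref{eq:Rolle} and~\eqref{eq:Z}. Let $N_s\ge1$, so that $\max\{n_+,n_-\}\ge1$. By Lemma~\ref{lem:noncrossing} there are three possibilities.

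\emph{Two real foci of opposite stability.} Then $N_s=1$, $T_1T_2>0$, and $a_1,a_2<0$. Theorem~\ref{thm:critical} gives $Z\le\chi$, so $N_c+N_s\le2+\chi$.

\emph{Exactly one real focus.} Then $\delta<0$, the focus is unstable, and $N_s=1$. By the rotation we may assume that it is $\bA_1$. Lemma~\ref{lem:loss} gives $N_c\le Z\le1+\chi$, so again $N_c+N_s\le2+\chi$.

\emph{Two real unstable foci.} Then $\delta<0$, $n_+=2$, $\chi=0$, $Z\le1$, and $N_s\le2$. If $N_s=1$, then $N_c+N_s\le3$ by~\eqref{eq:Rolle}. If $N_s=2$, both ends of $\Sigma_s$ lie on periodic orbits. By the rotation we may assume $\inf J_2\le\inf J_1$, and Lemma~\ref{lem:loss} gives $N_c\le1$.
\end{proof}

\subsection{Two foci of equal stability}

If $\max\{n_+,n_-\}\le1$ and the traces are not both zero, the bound of Proposition~\ref{prop:upper} is attained by Proposition~\ref{prop:crossing}. The remaining case needs non-crossing cycles. Examples of the configuration below are known (see~\cite{LiChen}); we must realize it for every pair of matrices.

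\begin{proposition}\label{prop:equal}
If $\max\{n_+,n_-\}=2$, then some choice of $\bB_1,\bB_2$ gives two sliding limit cycles and one crossing limit cycle.
\end{proposition}

\begin{proof}
By the reversal we may assume that both foci are unstable, and by the rotation that $c:=c_1-c_2\ge0$. Take $a_1=-1$, $a_2=-\alpha$, and $\delta=-d$. We shall fix $d>0$ first and then take $\alpha>0$ small. The left tangent arc runs from $0$ to $-k_1$, and the right one from $\delta$ to $\delta+k_2\alpha$, where $k_1,k_2>0$ depend only on the matrices.

By~\eqref{eq:sliding}, the sliding velocity at $y=-w$ is $Q(w)/d$, where
\[
  Q(w)=(d-w)(1-cw)-\alpha w,\qquad 0\le w\le d.
\]
Since $Q(0)>0>Q(d)$ and $\deg Q\le2$, the function $Q$ has exactly one zero in $(0,d)$. A point with $Q>0$ slides up to $(0,0)$ in finite time, and a point with $Q<0$ slides down to $(0,\delta)$.

We have $Q(d-k_2\alpha)=\alpha\bigl[k_2-(1+ck_2)(d-k_2\alpha)\bigr]$. For small $\alpha$, the right tangent arc therefore closes up to a sliding periodic orbit in $x\ge0$, provided that
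\[
  d>d_0:=\frac{k_2}{1+ck_2}.
\]

We now choose $d>d_0$ so that the solution through $(0,0)$ also closes up. If $ck_1<1$, take $d>\max\{d_0,k_1\}$. Then $Q(k_1)>0$ for small $\alpha$, as required.

If $ck_1\ge1$, then $d_0<1/c\le k_1$. For $d<k_1$ the solution crosses $\Sigma$ at $y=-k_1$ and follows a right arc. As $\alpha\to0$, the end of this arc tends to $y=-w(d)$, where
\[
  w(d)=d-\mu(k_1-d),\qquad \mu=\ee^{\pi|T_2|/(2\omega_2)}.
\]
The function $w$ is increasing and $w(1/c)\le1/c\le w(k_1)$. So $w(d_1)=1/c$ for some $d_1\in[1/c,k_1]$. Take $d$ slightly below $d_1$. Then $d_0<d<k_1$ and $0<w(d)<\min\{d,1/c\}$. For small $\alpha$, the arc ends on $\Sigma_s$ at a point where $Q>0$, and the solution slides back to $(0,0)$.

We have obtained two distinct sliding periodic orbits. For small $\alpha$ we also have $\inf J_2<\ell_0$, so~\eqref{eq:start} holds. Since $T_1>0>T_2$, the function $\BB$ is strictly concave on $(\ell_0,\infty)$ and tends to $-\infty$. Hence~\eqref{eq:matching} has exactly one solution. By Lemma~\ref{lem:noncrossing} there are no further periodic orbits, so all three are limit cycles.
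\end{proof}

\subsection{The case \texorpdfstring{$a_{112}a_{212}\le0$}{a112 a212 <= 0}}\label{sec:opposite}

Zone $i$ contains no arc if $a_{i12}=0$, since then $f_i$ is constant. Otherwise let $y_i$ be the zero of $f_i$. Every arc in zone $i$ then has $y_i$ between its ends, possibly at one of them, and Proposition~\ref{prop:half} applies to this zone. When $a_{112}a_{212}<0$, we normalize so that
\begin{equation}\label{eq:opposite}
  f_1=y-y_1,\qquad f_2=y_2-y.
\end{equation}
Then the arcs of both zones run upward.

\begin{lemma}\label{lem:one-zone}
Every periodic orbit lies in one closed half-plane. If it meets $\Sigma$, it consists of a single arc and the segment between the ends of that arc. The closed half-plane of zone $i$ contains at most one limit cycle. If it contains one, then its arc is tangent and $\bA_i$ is a focus.
\end{lemma}

\begin{proof}
Suppose a periodic orbit has arcs in both zones, so that~\eqref{eq:opposite} applies. If $y_1<y_2$, the points between them are crossed from left to right, and $\{x>0\}\cup\{x=0,\ y\ge y_2\}$ is forward invariant. This is a contradiction, and the case $y_2<y_1$ is symmetric. If $y_1=y_2$, each arc is followed by a visit to $(0,y_1)$ before another arc can begin. This point would be visited twice in one period, which is again a contradiction.

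Now let the orbit lie in the closed half-plane of zone $i$ and meet $\Sigma$. After each arc, the solution stays on $\Sigma$ until it reaches $(0,y_i)$. So there is only one arc, and the rest of the orbit is the segment between its ends.

If the arc is not tangent, the nearby arcs inside it close up along parts of the same segment, and the orbit is not isolated. Orbits of centers are not isolated either. By Proposition~\ref{prop:half}(3), applied in both directions of time, a limit cycle therefore requires a focus, and this focus has only one tangent arc.
\end{proof}

\begin{proposition}\label{prop:opposite}
If $a_{112}a_{212}\le0$, then $H_c=0$ and $H=\min\{1,n_+\}+\min\{1,n_-\}$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:one-zone} gives $H_c=0$ and $H\le n_++n_-$. For the upper bound it remains to show that two foci of equal stability cannot both carry a limit cycle.

Assume that they do and, after reversing time if necessary, that both are unstable. Use~\eqref{eq:opposite}. The left cycle slides down to $y_1$, which forces $y_2\le y_1$. The right cycle slides down to $y_2$, which forces $y_1\le y_2$. So we may take $y_1=y_2=0$, and $(g_1+g_2)/2$ is an admissible sliding velocity on all of $\Sigma$. It is negative at $0$, because the two tangent arcs require $g_1(0),g_2(0)<0$. It is also negative on the rest of the closed sliding segment of the left cycle, hence on a neighborhood of that segment. The left arcs that start slightly below $0$ therefore close up, and the left cycle is not isolated. This is a contradiction.

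Next we construct one limit cycle from one focus. By symmetry assume that $\bA_1$ is an unstable focus, and arrange $f_1=y$ and $g_1(0)<0$. The tangent arc runs from $0$ to some $k>0$. Choose $b_{21}$ so that $f_2<0$ on $[-1,k]$. Then choose $b_{22}$ so negative that $yg_2+|f_2|g_1<0$ on $[0,k]$. By~\eqref{eq:sliding}, the arc closes up along $[0,k]$. The points of $(-1,0)$ are crossing points, so by Lemma~\ref{lem:one-zone} this is the only periodic orbit that meets $x<0$. It is therefore a limit cycle.

Finally, let $n_+=n_-=1$, say with $\bA_1$ unstable and $\bA_2$ stable. In~\eqref{eq:opposite} take $y_1=\eta$ and $y_2=-\eta$, and choose
\[
  g_i=c_i(y-y_i)-\alpha_i,\qquad \alpha_i>0,
\]
where $c_i$ is determined by $\bA_i$. The tangent arcs run from $y_1$ to $y_1+k_1\alpha_1$ and from $y_2-k_2\alpha_2$ to $y_2$, with $k_i>0$ depending only on $\bA_i$. Both close up if the sliding velocity is negative on the two segments that they span.

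For $\eta=0$ this velocity is $\bigl((c_1+c_2)y-\alpha_1-\alpha_2\bigr)/2$. It is negative on $[-k_2\alpha_2,k_1\alpha_1]$ if we take $\alpha_1/\alpha_2$ small when $c_1+c_2\ge0$, and large otherwise. It remains negative on both segments for small $\eta>0$. Indeed, near $y=0$ it is a convex combination of the negative numbers $g_1,g_2$, and away from $0$ it converges uniformly as $\eta\to0$. The points of $(-\eta,\eta)$ are crossing points, so both orbits are isolated as before.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:total} and~\ref{thm:exact}]
Parts (1) and (2) of Theorem~\ref{thm:exact} follow from Propositions~\ref{prop:crossing}, \ref{prop:upper}, and~\ref{prop:equal}. Part (3) is Proposition~\ref{prop:opposite}. If $\chi=1$, the traces have opposite signs and $\max\{n_+,n_-\}\le1$. Hence $H\le3$ in all cases, which is Theorem~\ref{thm:total}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:types}]
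Part (1) follows from Theorem~\ref{thm:exact}, Proposition~\ref{prop:upper}, and Lemma~\ref{lem:one-zone}, since each of the three types contains pairs with $a_{112}a_{212}>0$ and $\chi=1$.

If $N_c=3$, then $N_s=0$ by Theorem~\ref{thm:total}, and $Z=2$ by~\eqref{eq:Rolle} and~\eqref{eq:Z}. Theorem~\ref{thm:critical} gives $\chi=1$ and the statement about the real focus. By symmetry, assume that this focus is $\bA_1$ and is unstable. Then $\BB'(\ell_0+)>0$. Three distinct solutions of~\eqref{eq:matching} are simple, and both zeros of $\BB'$ lie between the first and the last of them. Hence $\BB'>0$ at the first solution, and the innermost cycle is stable.
\end{proof}

\appendix
\section{Derivation of the identities in Lemma~\ref{lem:identities}}\label{app:identities}

Since $u=M+\ell$ and $v=M-\ell$, formula~\eqref{eq:Pprime} is equivalent to
\[
  (M'+1)\,uW(v)=(M'-1)\,vW(u).
\]
With $q=-uv$, direct expansion gives
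\begin{align*}
  uW(v)-vW(u)&=2\ell(a^2+Dq),\\
  uW(v)+vW(u)&=2M(a^2-Dq)+2aTq.
\end{align*}
The first quantity is positive, so $\zeta>0$. We obtain
\begin{equation}\label{eq:M-ode}
  \ell M'(a^2+Dq)=-M(a^2-Dq)-aTq.
\end{equation}
Division by $-\ell(a^2+Dq)$ gives $p=h(1-2\zeta)+E$, the first identity in~\eqref{eq:algebraic}. The third follows from
\[
  E^2=\frac{T^2\zeta^2q(1-h^2)}{a^2},\qquad \zeta(1-\zeta)=\frac{D\zeta^2q}{a^2}.
\]

Let a dot now denote $\ell\,\dd/\dd\ell$, and put
\[
  \gamma:=\frac{\dot q}{q}=\frac{2(1-hp)}{1-h^2}=2-\frac{2h(p-h)}{1-h^2}.
\]
The definitions of $h,\zeta,E$ give
\[
  \dot h=p-h,\qquad \dot\zeta=-\gamma\zeta(1-\zeta),\qquad \dot E=(\gamma\zeta-1)E.
\]
Differentiating $p=h(1-2\zeta)+E$, we find
\begin{align*}
  \dot p&=(p-h)(1-2\zeta)+2h\gamma\zeta(1-\zeta)+(\gamma\zeta-1)(p-h+2h\zeta)\\
  &=\zeta\bigl[(\gamma-2)(p+h)+2h\bigr]=\frac{2h\zeta(1-p^2)}{1-h^2}.
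\end{align*}
Thus $K=\dot p/(1-p^2)=2h\zeta/(1-h^2)$, and $\dd h/\dd\theta=\dot h/K=(p-h)/K$. Logarithmic differentiation of $K$ yields
\begin{align*}
  \frac{\dd K}{\dd\theta}=\frac{\dot K}{K}
  &=\frac{p-h}{h}+\frac{2h(p-h)}{1-h^2}-\gamma+\gamma\zeta\\
  &=1+\frac ph-2\gamma+\frac{(1-hp)K}{h}=\Phi(h,p,K).
\end{align*}

For the expansions, scale to $T=a=1$ and $D=\nu$. The function $M$ is analytic at $0$, with $M(0)=M'(0)=0$. Comparing coefficients in~\eqref{eq:M-ode} gives
\[
  M=-\frac{\ell^2}{3}+\beta\ell^4+O(\ell^5),\qquad \beta=\frac{1+3\nu}{45}.
\]
Hence, up to terms of order $\ell^4$,
\[
  h=\frac\ell3-\beta\ell^3,\qquad p=\frac{2\ell}3-4\beta\ell^3,\qquad \dot p=\frac{2\ell}3-12\beta\ell^3.
\]
Substituting $\ell=3p/2+O(p^3)$ in $h-p/2$ and $\dot p-p$, and using $K=\dot p/(1-p^2)$, gives~\eqref{eq:expansion}.

\begin{thebibliography}{99}

\bibitem{Filippov} A.~F. Filippov, \emph{Differential Equations with Discontinuous Righthand Sides}, Kluwer, Dordrecht, 1988.

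\bibitem{FPRT} E.~Freire, E.~Ponce, F.~Rodrigo, F.~Torres, Bifurcation sets of continuous piecewise linear systems with two zones, Internat. J. Bifur. Chaos 8 (1998) 2073--2097.

\bibitem{HanZhang} M.~Han, W.~Zhang, On Hopf bifurcation in non-smooth planar systems, J. Differential Equations 248 (2010) 2399--2416.

\bibitem{HuanYang} S.-M. Huan, X.-S. Yang, On the number of limit cycles in general planar piecewise linear systems, Discrete Contin. Dyn. Syst. 32 (2012) 2147--2164.

\bibitem{LlibrePonce} J.~Llibre, E.~Ponce, Three nested limit cycles in discontinuous piecewise linear differential systems with two zones, Dyn. Contin. Discrete Impuls. Syst. Ser. B 19 (2012) 325--335.

\bibitem{FPTmech} E.~Freire, E.~Ponce, F.~Torres, A general mechanism to generate three limit cycles in planar Filippov systems with two zones, Nonlinear Dynam. 78 (2014) 251--263.

\bibitem{CFNbound} V.~Carmona, F.~Fern\'andez-S\'anchez, D.~D. Novaes, Uniform upper bound for the number of limit cycles of planar piecewise linear differential systems with two zones separated by a straight line, Appl. Math. Lett. 137 (2023) 108501.

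\bibitem{XuYu} Z.~Xu, J.~Yu, A sharp bound of crossing limit cycle for planar piecewise linear systems with a straight switching line, arXiv:2610.39490 (2026).

\bibitem{CLNT} J.~L. Cardoso, J.~Llibre, D.~D. Novaes, D.~J. Tonon, Simultaneous occurrence of sliding and crossing limit cycles in piecewise linear planar vector fields, Dyn. Syst. 35 (2020); arXiv:1905.06427.

\bibitem{LiChen} T.~Li, X.~Chen, Periodic orbits of linear Filippov systems with a line of discontinuity, Qual. Theory Dyn. Syst. 19 (2020); arXiv:1910.08729.

\bibitem{LTT} J.~Llibre, M.~A. Teixeira, J.~Torregrosa, Lower bounds for the maximum number of limit cycles of discontinuous piecewise linear differential systems with a straight line of separation, Internat. J. Bifur. Chaos 23 (2013) 1350066.

\bibitem{LNT} J.~Llibre, D.~D. Novaes, M.~A. Teixeira, Maximum number of limit cycles for certain piecewise linear dynamical systems, Nonlinear Dynam. 82 (2015) 1159--1175.

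\bibitem{Huan} S.-M. Huan, On the number of limit cycles in general planar piecewise linear differential systems with two zones having two real equilibria, Qual. Theory Dyn. Syst. 20 (2021).

\bibitem{ChenLiu} L.~Chen, C.~Liu, The discontinuous planar piecewise linear system with two nodes has at most two limit cycles, arXiv:2506.07716 (2025).

\bibitem{AP} L.~Q. Arakaki, D.~Panazzolo, On the multiplicity of crossing limit cycles of double diagonalizable piecewise linear vector fields, arXiv:2611.23230 (2026).

\bibitem{FPTcanon} E.~Freire, E.~Ponce, F.~Torres, Canonical discontinuous planar piecewise linear systems, SIAM J. Appl. Dyn. Syst. 11 (2012) 181--211.

\bibitem{CF} V.~Carmona, F.~Fern\'andez-S\'anchez, Integral characterization for Poincar\'e half-maps in planar linear systems, J. Differential Equations 305 (2021) 319--346.

\bibitem{CFGN} V.~Carmona, F.~Fern\'andez-S\'anchez, E.~Garc\'{\i}a-Medina, D.~D. Novaes, Properties of Poincar\'e half-maps for planar linear systems and some direct applications to periodic orbits of piecewise systems, Electron. J. Qual. Theory Differ. Equ. (2023); arXiv:2109.12673.

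\end{thebibliography}
\end{document}
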